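\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}
\newtheorem*{tc}{Theorem 3}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cco}{\overline{\mathrm{co}}\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Szlenk and $w^*$-dentability indices]{The exact relationship between the Szlenk\\ and $w^*$-dentability indices}
\author{Claude}
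\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $Dz(X)=Sz(L_p(X))$ for every Banach space $X$ and every $1<p<\infty$. The same identity holds for operators, which answers a question of Causey. For a $w^*$-compact, convex set $K$, we replace the inequality $Dz(K)\le \omega Sz(K)$ by an exact formula. We also find the optimal form of this inequality for the $\ee$-indices, where a logarithmic factor is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index $Sz$, which originates in \cite{Szlenk}, measures how quickly a $w^*$-compact set can be exhausted by removing small, relatively $w^*$-open sets. The $w^*$-dentability index $Dz$ is obtained when only slices may be removed. Clearly $Sz\le Dz$. Most estimates in the other direction pass through Lancien's inequality $Dz(X)\le Sz(L_2(X))$ \cite[Lemma 1]{L}. H\'ajek and Schlumprecht \cite{HS} proved that $Sz(L_p(X))\le\omega Sz(X)$ when $Sz(X)$ is countable. The main theorem of Causey's note \cite{C1} states that $Sz(K)\le\omega^\xi$ implies $Dz(K)\le\omega^{1+\xi}$ for every $w^*$-compact set $K$ and every ordinal $\xi$.

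Let $1<p<\infty$ and $1/p+1/q=1$. Following \cite{C2}, let $K_p$ be the $w^*$-closure in $L_p(X)^*$ of the functions $hg$, where $h\in B_{L_q}$ and $g:[0,1]\to K$ is simple. If $A:X\to Y$ is an operator and $K=A^*B_{Y^*}$, then $K_p=A_p^*B_{L_p(Y)^*}$, where $A_p:L_p(X)\to L_p(Y)$ applies $A$ pointwise. Causey \cite{C2} later strengthened his theorem, obtaining for convex $K$ that
\begin{equation}\label{known}
Sz(K)\le Dz(K)\le Sz(K_p)\le \omega Sz(K).
\end{equation}
To our knowledge, this is the best general result so far. The four terms coincide when $Sz(K)\ge\omega^\omega$. When $Sz(K)=\omega^n$ with $n$ finite, \eqref{known} leaves two possible values for each middle term. The final question of \cite{C1} asks whether $Dz(A)=Sz(A_p)$ for every operator. This was known in special cases, such as the identities of superreflexive spaces \cite{L1} and of the spaces $C([0,\alpha])$, $\alpha<\omega_1$ \cite{HLP}.

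Our first theorem answers the question. For $Sz(L)\le\omega^{\zeta+1}$, the power type $\mathbf p_\zeta(L)$ is $\limsup_{\ee\to0}\log N(\ee)/|\log\ee|$, where $N(\ee)$ is the least $n$ with $Sz(L,\ee)\le\omega^\zeta n$. We define $\mathbf d_\zeta(L)$ in the same way from $Dz$.

\begin{ta}
Let $K\subset X^*$ be non-empty, $w^*$-compact, and convex, and let $1<p<\infty$.
\begin{enumerate}[(i)]
\item If $K$ has more than one point, then $Dz(K)=Sz(K_p)=Dz(K_p)$. In particular, $Dz(A)=Sz(A_p)$ for every operator $A$, and for every Banach space $X$,
$$Dz(X)=Sz(L_p(X))=Dz(L_p(X)).$$
\item If $0<\ee<\ee'$, there exists $N\in\nn$ such that
$$Dz(K,\ee')\le Sz(K_p,\ee')=Dz(K_p,\ee')\le Dz(K,\ee)N.$$
\item If $Dz(K)=\omega^{\zeta+1}$ with $\zeta\ge1$, then $\mathbf p_\zeta(K_p)=\max\{q,\mathbf d_\zeta(K)\}$.
\end{enumerate}
\end{ta}

The closest earlier result to (iii) is the upper estimate $\mathbf p_{1+\xi}(K_p)\le\max\{q,\mathbf p_\xi(K)\}$ of \cite{C2}.

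We next determine which of the two values in \eqref{known} is taken. Define $Rz(K,\ee)$ and $Rz(K)$ like the Szlenk indices, but remove at each step all relatively $w^*$-open sets $U$ whose $w^*$-closed convex hull satisfies $Dz(\cco U,\ee)<\omega$. Then $Rz(K,\ee)\le Sz(K,\ee)$. One obtains the same $Rz(K)$ by requiring instead that $\cco U$ not contain arbitrarily tall $\ee$-separated dyadic trees (Remark \ref{trees}). Thus $Rz$ is the Szlenk index with super weak compactness in the role of norm compactness.

\begin{tb}
Let $K\subset X^*$ be non-empty and $w^*$-compact, and let $\xi$ be an ordinal.
\begin{enumerate}[(i)]
\item If $Rz(K,\ee)\le\omega^\xi$, then $Dz(\cco K,\ee')\le\omega^{1+\xi}$ for every $\ee'>\ee$. Conversely, if $Dz(\cco K,\ee)\le\omega^{1+\xi}$, then $Rz(K,\ee)\le\omega^\xi$.
\item If $K$ is convex and has more than one point, then
$$Dz(K)=\omega Rz(K).$$
If in addition $Sz(K)<\omega^\omega$, then $Dz(K)=Sz(K)$ if and only if $Rz(K)<Sz(K)$.
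\end{enumerate}
\end{tb}

Finally, one may ask whether $Dz(K)\le\omega Sz(K)$ holds for the $\ee$-indices, up to universal constants. It does not, and the next theorem gives the correct order of growth.

\begin{tc}
Let $\xi$ be an ordinal.
\begin{enumerate}[(i)]
\item If $K$ is $w^*$-compact and convex, $n\in\nn$, and $Sz(K,\ee)\le\omega^\xi n$, then for $0<\theta\le1$,
$$Dz(K,(1+\theta)\ee)\le\omega^{1+\xi}\bigl(1+\bigl\lfloor 40\,\theta^{-2}n\lceil\log_2n\rceil\bigr\rfloor\bigr).$$
\item For every $\Lambda\ge1$ there exists $c=c(\Lambda)>0$ such that for all sufficiently large $n$, there exist $\ee>0$ and a $w^*$-compact, absolutely convex set $K$ with
$$Sz(K,\ee)\le\omega^\xi n\qquad\text{and}\qquad Dz(K,\Lambda\ee)>\omega^{1+\xi}\lfloor cn\log n\rfloor.$$
When $\xi=0$, $K$ can be taken to be the unit ball of the dual space.
\end{enumerate}
\end{tc}

The closest predecessor of (i) is the estimate $Cz(X,\ee)\le\sum_j2^jSz(X,2^j\ee/C)$ of Godefroy, Kalton, and Lancien \cite[Theorem 4.5]{GKL}, which concerns finite values of the convex Szlenk index of a separable space.

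Our proofs do not use \eqref{known} or the games of \cite{C1,C2}. We instead cut $K_p$ along the level sets of an integral functional. Several ingredients have earlier sources. Sums of squared distances to derived sets were used by Lancien \cite{L1}. Derivations attached to measures of non-compactness, and their iterates, were studied by Raja \cite{R} and by Lancien, Proch\'azka, and Raja \cite{LPR}. Convex envelopes of discretely built functions are used by Grelier and Raja \cite{GR}.

\section{Definitions}

\subsection{The derivations}

Scalars are real or complex. In a dual space, topological terms refer to the $w^*$-topology unless we mention the norm, and $B$ denotes the closed unit ball. For $x\in X^*$ and $u\in X$ we write $\langle x,u\rangle=\mathrm{Re}\,x(u)$. For a compact set $L$ and $\ee>0$, we obtain
\begin{itemize}
\item $s_\ee(L)$ by removing all relatively open sets of diameter at most $\ee$,
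\item $d_\ee(L)$ by removing all slices $\{x\in L:\langle x,u\rangle>a\}$ of diameter at most $\ee$,
\item $k_\ee(L)$ by removing all relatively open sets which are finite unions of sets of diameter at most $\ee$,
\item $r_\ee(L)$ by removing all relatively open sets $U$ with $Dz(\cco U,\ee)<\omega$.
\end{itemize}
For convex $L$ we also let
$$m_\ee(L)=\cco\{(y+z)/2:y,z\in L,\ \|y-z\|>\ee\}.$$
Each derivation is iterated transfinitely, with intersections at limit ordinals. The first ordinal at which the empty set is reached is denoted, respectively, by $Sz(L,\ee)$, $Dz(L,\ee)$, $Kz(L,\ee)$, $Rz(L,\ee)$, and $Mz(L,\ee)$. The value is $\infty$ if there is no such ordinal. Omitting $\ee$ means taking the supremum over $\ee>0$. By compactness, no $\ee$-index is a limit ordinal. Note that $d_\ee$ preserves convexity and that
$$s_{2\ee}(L)\subset k_\ee(L)\subset s_\ee(L)\subset d_\ee(L),\qquad r_\ee(L)\subset s_\ee(L).$$
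For the first inclusion, take the covering sets to be closed and discard those which miss the point in question.

Let $\partial_\ee$ be any of these derivations, all sets being convex when $\partial=m$. Since $\partial_\ee$ is monotone, for any ordinal $\gamma$, integer $i\ge0$, and compact set $C$,
\begin{equation}\label{layer}
C\subset\partial_\ee^{\gamma i}(L)\setminus\partial_\ee^{\gamma(i+1)}(L)\quad\Longrightarrow\quad\partial_\ee^\gamma(C)=\varnothing.
\end{equation}
By translation invariance, $\partial^\alpha_\ee(L)+L'\subset\partial_\ee^\alpha(L+L')$. Therefore
\begin{equation}\label{sum}
\sum_{j=1}^n\partial_\ee^\alpha(L_j)\subset\partial_\ee^{\alpha n}\Bigl(\sum_{j=1}^nL_j\Bigr),\qquad\text{and}\qquad\partial^\alpha_{n\ee}(K)\subset\partial_\ee^{\alpha n}(K)\ \text{ for convex }K.
\end{equation}
It follows that for non-empty, convex $K$, each of $Sz(K)$, $Dz(K)$, $Rz(K)$ is either $\infty$ or of the form $\omega^\xi$. Moreover, $Dz(K)\ge\omega$ unless $K$ is a singleton.

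\begin{lemma}\label{mid}
For every $\theta>0$ there exists $n\in\nn$ such that for every compact, convex $K$,
$$Dz(K,\ee)\le Mz(K,\ee)\qquad\text{and}\qquad Mz(K,(1+\theta)\ee)\le nDz(K,\ee).$$
\end{lemma}

\begin{proof}
A point of $K\setminus m_\ee(K)$ lies in a slice which misses $m_\ee(K)$. This slice is convex, so its diameter is at most $\ee$. Thus $d_\ee(K)\subset m_\ee(K)$.

Next, let $x\in K\setminus d_\ee(K)$. There is a continuous, real affine function $\ell$ such that $\ell(x)>0$, $\diam(K\cap\{\ell>0\})\le\ee$, and $\max_K\ell=\ell(x_0)=1$ for some $x_0\in K$. The map $y\mapsto(y+\theta x_0)/(1+\theta)$ takes $K\cap\{\ell>-\theta\}$ into $K\cap\{\ell>0\}$. So if two points of $K$ are more than $(1+\theta)\ee$ apart, one of them satisfies $\ell+\theta\le0$. By induction, $\ell+\theta\le2^{-i}(1+\theta)$ on $m^i_{(1+\theta)\ee}(K)$. If $2^{-n}(1+\theta)\le\theta$, then $x\notin m^n_{(1+\theta)\ee}(K)$. Thus $m^n_{(1+\theta)\ee}(K)\subset d_\ee(K)$. We finish by iterating both inclusions.
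\end{proof}

\subsection{Sums and layers}

We use $k_\ee$ because it behaves well under sums and unions. Clearly $k^\alpha_\ee(L\cup L')=k_\ee^\alpha(L)\cup k_\ee^\alpha(L')$. By induction, $V\cap k_\ee^\alpha(L)\subset k_\ee^\alpha(\overline{V\cap L})$ for open $V$, which gives the following.

\begin{lemma}\label{peel}
Let $L^0\supset\dots\supset L^N=\varnothing$ be compact. Suppose that for each $i<N$, every point of $L^i\setminus L^{i+1}$ has a neighborhood $V$ with $Kz(\overline{V\cap L^i},\ee)\le\gamma$. Then $Kz(L^0,\ee)\le\gamma N$.
\end{lemma}

We write $\oplus$ for the natural sum of ordinals, which adds Cantor normal forms coefficientwise. The next lemma is a transfinite form of the product and image lemmas in \cite[Section 4]{LPR}.

\begin{lemma}\label{product}
Let $L_1,\dots,L_n$ be compact, with $Kz(L_j,\ee_j)=\gamma_j+1$. Suppose that $\diam\sum_jA_j\le\ee$ whenever $A_j\subset L_j$ and $\diam A_j\le\ee_j$ for all $j$. Then
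$$Kz\Bigl(\sum_jL_j,\ee\Bigr)\le(\gamma_1\oplus\dots\oplus\gamma_n)+1.$$
In particular, $Kz(L+\eta B,\ee+2\eta)\le Kz(L,\ee)$.
\end{lemma}

\begin{proof}
For $y\in L_j$, let $o_j(y)$ be the largest $\beta$ such that $y\in k_{\ee_j}^\beta(L_j)$. Let
$$P_\alpha=\Bigl\{(y_j)\in\prod_jL_j:\bigoplus_jo_j(y_j)\ge\alpha\Bigr\}.$$
Comparing normal forms shows that if $\bigoplus_j\beta_j\ge\alpha$, there exist $\alpha_j\le\beta_j$ with $\bigoplus_j\alpha_j=\alpha$. Thus $P_\alpha$ is the union of the finitely many sets $\prod_jk_{\ee_j}^{\alpha_j}(L_j)$ with $\bigoplus_j\alpha_j=\alpha$, and it is compact.

Let $(y_j)\in P_\alpha\setminus P_{\alpha+1}$. All nearby $(z_j)$ satisfy $o_j(z_j)\le o_j(y_j)$ for each $j$. If $(z_j)\in P_\alpha$, these are equalities, since $\oplus$ is strictly increasing in each variable. So some neighborhood of $(y_j)$ in $P_\alpha$ is covered by finitely many products $\prod_jA_j$ with $\diam A_j\le\ee_j$.

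Let $\Sigma$ be the sum map. If $V$ is closed and misses $\Sigma P_{\alpha+1}$, then the compact set $P_\alpha\cap\Sigma^{-1}V$ is covered by finitely many such products. Hence $k_\ee(\Sigma P_\alpha)\subset\Sigma P_{\alpha+1}$. By induction, using compactness at limit ordinals, $k_\ee^\alpha(\sum_jL_j)\subset\Sigma P_\alpha$ for all $\alpha$.
\end{proof}

For a bounded set $L$, let
$$\kappa_\xi(L)=\inf\{\ee>0:Kz(\overline L,\ee)\le\omega^\xi\},\qquad\tau_\xi(L)=\inf\{\ee>0:Dz(\cco L,\ee)\le\omega^\xi\}.$$
Both quantities are monotone in $L$, absolutely homogeneous, and at most $\diam L$. The value of $\kappa_\xi$ on a finite union is the maximum of its values on the pieces. Since the ordinals below $\omega^\xi$ are closed under $\oplus$, Lemma \ref{product} shows that $\kappa_\xi(L+L')\le\kappa_\xi(L)+\kappa_\xi(L')$.

\section{The sets $K_p$ and Lancien's inequality}

Let $(\sigma_l)$ be the Rademacher functions. The \emph{mixtures} of two functions $f,f'$ on $[0,1]$ are the functions $f_l$ equal to $f$ where $\sigma_l=1$ and to $f'$ elsewhere. If $f,f'\in L_q(X^*)$, then $f_l\to(f+f')/2$ in $L_p(X)^*$. If $f,f'\in L_1$, then $\int f_l\to\int(f+f')/2$.

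Taking mixtures shows that $K_p$ is convex for every non-empty, compact $K$. By density of the simple functions,
$$\max_{F\in K_p}\langle F,u\rangle=\Bigl(\int_0^1\max_{x\in K}|x(u(t))|^p\,dt\Bigr)^{1/p},\qquad u\in L_p(X).$$
A compact, convex set is determined by its support function. Thus $K_p$ is unchanged if $K$ is replaced by its closed, absolutely convex hull. Also, the usual isometries $L_p(L_p(X))\cong L_p([0,1]^2,X)\cong L_p(X)$ identify $(K_p)_p$ with $K_p$.

Now let $K\subset RB$ be compact and convex. For $0\le h\in L_q$, let $K[h]$ be the closure of $\{hg:g\text{ simple and }K\text{-valued}\}$. For non-empty $K$, this is a compact, convex set with support function
$$u\mapsto\int_0^1 h(t)\max_{x\in K}\langle x,u(t)\rangle\,dt.$$
We will use four properties of these sets.
\begin{enumerate}[(a)]
\item If $K=\cco S$, the $S$-valued simple functions are dense in $K[1]$.
\item $K[h]\subset K[h']+R\|h-h'\|_qB$.
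\item For $a\ge0$, the set $\{(F,h):h\ge0,\ \|h\|_q\le a,\ F\in K[h]\}$ is compact and convex.
\item $K[h]$ is the image of $\|h\|_qK[1]$ under a continuous, linear isometric embedding.
\end{enumerate}
For (a), the closure is convex by taking mixtures, and it has the right support function. Items (b) and (c) also follow from the formula for the support function. For (d), we may assume $\|h\|_q=1$. The measure $\mu=h^q\,dt$ is isomorphic to Lebesgue measure on $[0,1]$. The map $u\mapsto h^{1-q}u$ is a metric quotient map from $L_p(X)$ onto $L_p(\mu,X)$, and its adjoint sends $g$ to $hg$.

The next lemma refines \cite[Lemma 1]{L}. It uses the Borsuk--Ulam theorem in the following form \cite[Theorem 2.1.1]{M}: if $n+1$ closed sets cover the sphere $\mathbb S^n$, one of them contains a pair of antipodal points.

\begin{lemma}\label{lower}
If $K$ is compact and convex, then $Mz(K,\ee)\le Kz(K[1],\ee)$.
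\end{lemma}

\begin{proof}
We show that $m_\ee(K)[1]\subset k_\ee(K[1])$. Induction then gives $m^\alpha_\ee(K)[1]\subset k_\ee^\alpha(K[1])$ for all $\alpha$. By (a), it suffices to show that $f\in k_\ee(K[1])$ whenever $f,w$ are simple, $f\pm w$ are $K$-valued, and $\|w(t)\|>\ee/2$ for all $t$.

Suppose that $V$ is a neighborhood of $f$ and $V\cap K[1]$ is covered by $n+1$ norm closed sets of diameter at most $\ee$. For $a\in\mathbb S^n$, let $e_a(t)=\mathrm{sign}\sum_{i=0}^na_it^i$. The map $a\mapsto e_a$ is odd and norm continuous into $L_q$. Since its range is norm compact, $\sigma_le_aw\to0$ uniformly in $a$. So for some $l$, we have $f+\sigma_le_aw\in V\cap K[1]$ for all $a$. By the Borsuk--Ulam theorem, one of the covering sets contains both points $f\pm\sigma_le_aw$ for some $a$. These points are more than $\ee$ apart, a contradiction.
\end{proof}

\begin{corollary}\label{same}
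For every non-empty, compact $K$ and every $\ee>0$,
$$Dz(\cco K,\ee)\le Kz(K_p,\ee)=Sz(K_p,\ee)=Dz(K_p,\ee).$$
\end{corollary}

\begin{proof}
Since $(\cco K)[1]\subset K_p$, the inequality follows from Lemmas \ref{mid} and \ref{lower}. Applying it to $K_p$ gives $Dz(K_p,\ee)\le Kz((K_p)_p,\ee)=Kz(K_p,\ee)$.
\end{proof}

\section{Integral functionals and the Szlenk index of $K_p$}

\subsection{Level sets}

Let $P$ be a non-empty set. Let $v:P\to X^*$ and $\psi:P\to[0,\infty)$ satisfy $\|v\|^q\le C(1+\psi)$ on $P$ for some constant $C$. For $u\in X$, the number $c(u)=\inf_P(\psi-\langle v,u\rangle)$ is finite, and we define
$$\Delta_u=\psi-\langle v,u\rangle-c(u)\ge0.$$
For a simple function $f:[0,1]\to P$, let $\Psi(f)=\int\psi\circ f$. Below, $f$ ranges over such functions.

\begin{lemma}\label{potential}
Let $b,\delta,\ee>0$. Suppose that for every simple $u:[0,1]\to X$, the set
$$Z_u=\Bigl\{v\circ f:\Psi(f)<b+\delta,\ \int_0^1\Delta_{u(t)}(f(t))\,dt<\delta\Bigr\}\subset L_p(X)^*$$
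satisfies $\kappa_\xi(Z_u)<\ee$. Then the closure $L$ of $\{v\circ f:\Psi(f)\le b\}$ satisfies
$$Kz(L,\ee)\le\omega^\xi(1+\lfloor b/\delta\rfloor).$$
\end{lemma}

\begin{proof}
Taking mixtures shows that the closure of $\{(v\circ f,s):s\ge\Psi(f)\}$ in $L_p(X)^*\times\rr$ is convex. It is therefore the epigraph of a proper, lower semicontinuous, convex function $\Phi\ge0$. Such a function is the supremum of its continuous affine minorants, so
$$\Phi(F)=\sup_{u\in L_p(X)}\bigl(\langle F,u\rangle+I(u)\bigr),\qquad I(u)=\inf_f\bigl(\Psi(f)-\langle v\circ f,u\rangle\bigr).$$
Since $\|v\circ f\|^q\le C(1+\Psi(f))$, the concave function $I$ is bounded on bounded sets, and hence norm continuous. The supremum may therefore be taken over simple $u$, for which $I(u)=\int c(u(t))\,dt$. The same growth condition shows that the sets $L_a=\{\Phi\le a\}$ are compact. Note that $L\subset L_b$ and that $L_a=\varnothing$ for $a<0$.

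Let $a\le b$ and $F\in L_a\setminus L_{a-\delta}$. For some simple $u$, the open set
$$V=\{G:\langle G,u\rangle+I(u)>a-\delta\}$$
contains $F$. Any $G\in V\cap L_a$ is the limit of a net $v\circ f_\iota$ with $\limsup\Psi(f_\iota)\le a$. Eventually $\Psi(f_\iota)<b+\delta$ and
$$\int_0^1\Delta_{u(t)}(f_\iota(t))\,dt=\Psi(f_\iota)-\langle v\circ f_\iota,u\rangle-I(u)<\delta.$$
Thus $V\cap L_a\subset\overline{Z_u}$. Now apply Lemma \ref{peel} to $L_b\supset L_{b-\delta}\supset L_{b-2\delta}\supset\cdots$.
\end{proof}

\subsection{The upper estimate}

\begin{proposition}\label{upper}
If $K$ is non-empty, compact, and convex and $Mz(K,\ee)\le\omega^\xi$, then $\kappa_\xi(K[1])\le\ee$.
\end{proposition}

\begin{proof}
We induct on $\xi$, for all $K$ simultaneously. If $\xi=0$, then $\diam K\le\ee$, so $\diam K[1]\le\ee$. If $\xi$ is a limit ordinal, then $Mz(K,\ee)\le\omega^\zeta$ for some $\zeta<\xi$, and the inductive hypothesis applies.

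Assume the result for $\xi$ and suppose $Mz(K,\ee)\le\omega^{\xi+1}$. Let $K^i=m_\ee^{\omega^\xi i}(K)$, and let $N$ be the largest integer with $K^N\ne\varnothing$. The functions $D_i=\dist(\cdot,K^i)$, $0\le i\le N$, are convex and lower semicontinuous, and the distances are attained. We apply Lemma \ref{potential} with
$$P=K,\qquad v(x)=x,\qquad\psi=\sum_{i=0}^ND_i^2,\qquad b>\sup_K\psi.$$

Fix $\eta>0$. For $u\in X$, the set $C_u=\{x\in K:\Delta_u(x)\le\eta^2/4\}$ is non-empty, compact, and convex. For $x,y\in C_u$,
$$\frac14\sum_{i=0}^N(D_i(x)-D_i(y))^2\le\frac{\psi(x)+\psi(y)}2-\psi\Bigl(\frac{x+y}2\Bigr)\le\frac{\Delta_u(x)+\Delta_u(y)}2\le\frac{\eta^2}4.$$
So each $D_i$ oscillates by at most $\eta$ on $C_u$. Let $i\le N$ be the largest index such that $D_i\le i\eta$ throughout $C_u$, noting that $i=0$ has this property. Let
$$S_u=K^i\cap(C_u+i\eta B).$$
This set is compact and convex, and $C_u\subset S_u+N\eta B$. If $S_u$ met $K^{i+1}$, we would have $D_{i+1}\le i\eta$ at some point of $C_u$. Then $D_{i+1}\le(i+1)\eta$ throughout $C_u$, contrary to the choice of $i$. By \eqref{layer}, $Mz(S_u,\ee)\le\omega^\xi$, and so $\kappa_\xi(S_u[1])\le\ee$.

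Choose $\delta>0$ with $(4\delta/\eta^2)^{1/q}\diam K\le\eta$. Let $u=\sum_ju_j1_{E_j}$ be simple, where the sets $E_j$ have positive measure and partition $[0,1]$. If $f\in Z_u$, then $f(t)\in C_{u(t)}$ outside a set of measure at most $4\delta/\eta^2$. Therefore
$$Z_u\subset\sum_jS_{u_j}[1_{E_j}]+(N+1)\eta B.$$
For any $\ee'>\ee$, (d) gives $Kz(S_{u_j}[1_{E_j}],|E_j|^{1/q}\ee')\le\omega^\xi$. Functionals $F_j$ supported on the disjoint sets $E_j$ satisfy $\|\sum_jF_j\|^q=\sum_j\|F_j\|^q$. So Lemma \ref{product} yields $Kz(\sum_jS_{u_j}[1_{E_j}],\ee')\le\omega^\xi$. It follows that $\kappa_\xi(Z_u)\le\ee+2(N+1)\eta$.

By Lemma \ref{potential}, $\kappa_{\xi+1}(K[1])\le\ee+2(N+1)\eta$. Since $N$ does not depend on $\eta$, we are done.
\end{proof}

For non-empty, compact, convex $K$, let $K_p^+=\bigcup\{K[h]:h\ge0,\ \|h\|_q\le1\}$. By (c), this set is compact and convex. It contains $0$, and it equals $K_p$ when $K$ is absolutely convex.

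\begin{lemma}\label{plus}
If $\xi\ge1$, then $\kappa_\xi(K_p^+)=\kappa_\xi(K[1])$.
\end{lemma}

\begin{proof}
Suppose $K\subset RB$, and fix $\ee>\kappa_\xi(K[1])$ and $\eta>0$. Then $\gamma=Kz(K[1],\ee)<\omega^\xi$. Since $L_q$ is uniformly convex, there exists $N$ such that for all $0\le a\le1$, every convex subset of $\{h:a-1/N<\|h\|_q\le a\}$ has diameter at most $\eta$. For $0\le i\le N+1$, consider the compact sets
$$L^i=\bigcup\{K[h]:h\ge0,\ \|h\|_q\le1-i/N\}.$$
Given a point of $L^i\setminus L^{i+1}$, choose a convex neighborhood $V$ of it which misses $L^{i+1}$. Consider the set of those $h\ge0$ with $\|h\|_q\le1-i/N$ for which $K[h]$ meets $V$. It is convex by (c), and its members have norm greater than $1-(i+1)/N$. So its diameter is at most $\eta$. If $h_0$ is one of its members, (b) gives $V\cap L^i\subset K[h_0]+R\eta B$. By (d) and Lemmas \ref{peel} and \ref{product},
$$Kz(K_p^+,\ee+2R\eta)\le\gamma(N+1)<\omega^\xi.$$
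This proves one inequality. The other holds because $K[1]\subset K_p^+$.
\end{proof}

\begin{theorem}\label{threshold}
Let $\xi\ge1$.
\begin{enumerate}[(i)]
\item For bounded sets $L,M$, $\tau_\xi(L\cup M)=\max\{\tau_\xi(L),\tau_\xi(M)\}$.
\item For every non-empty, compact $K$ and every $1<p<\infty$, $\kappa_\xi(K_p)=\tau_\xi(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $n\omega^\xi=\omega^\xi$, Lemma \ref{mid} allows us to replace $Dz$ by $Mz$ in the definition of $\tau_\xi$. Lemma \ref{lower}, Proposition \ref{upper}, and Lemma \ref{plus} then show that for convex $K$ and every $p$,
\begin{equation}\label{three}
\tau_\xi(K)=\kappa_\xi(K[1])=\kappa_\xi(K_p^+).
\end{equation}
Since $(L+M)[1]=L[1]+M[1]$ for compact, convex $L,M$, it follows that $\tau_\xi$ is subadditive.

(i) We may assume $L,M$ are non-empty, compact, and convex. Let $K=\cco(L\cup M)$. A simple function with values in $L\cup M$ lies in $aL_p^++a'M_p^+$ for some $a,a'\ge0$ with $a^q+(a')^q=1$. Note that $a+a'\le2^{1/p}$. Round $a$ and $a'$ up to multiples of $\eta>0$. By (a), $K[1]$ is covered by finitely many sets $aL_p^++a'M_p^+$ with $a+a'\le2^{1/p}+2\eta$. By \eqref{three},
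$$\tau_\xi(K)\le(2^{1/p}+2\eta)\max\{\tau_\xi(L),\tau_\xi(M)\}.$$
Since $\tau_\xi$ does not depend on $p$, we may let $\eta\to0$ and $p\to\infty$.

(ii) For every $\eta>0$, the set $\{\lambda x:|\lambda|=1,\ x\in K\}$ lies within $\eta$ of a finite union of unimodular multiples of $K$. By (i) and subadditivity, the closed, absolutely convex hull $\widetilde K$ of $K$ satisfies $\tau_\xi(\widetilde K)=\tau_\xi(K)$. Since $K_p=\widetilde K_p^+$, the result follows from \eqref{three}.
\end{proof}

\section{From fragmentation to slicing}

We now apply Lemma \ref{potential} to a function which records the position of a point at all dyadic scales simultaneously. The sets in this section need not be convex.

\begin{proposition}\label{scales}
Let $K$ be non-empty and compact, $\zeta\ge1$, $\ee>0$, and $0<\theta\le1$. Suppose that for each $j\ge0$ we have compact sets
$$K=K_j^0\supset K_j^1\supset\dots\supset K_j^{n_j+1}=\varnothing$$
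such that $\tau_\zeta(C)\le2^j\ee$ whenever $C$ is a compact subset of some $K_j^i\setminus K_j^{i+1}$. Suppose that $n_j=0$ for all large $j$, and let $W=\sum_{j\ge0}2^{(j+1)q}n_j$. Then
$$Dz(\cco K,(1+\theta)\ee)\le Sz(K_p,(1+\theta)\ee)\le\omega^\zeta\bigl(1+\lfloor20W/\theta^2\rfloor\bigr).$$
\end{proposition}

\begin{proof}
By Corollary \ref{same}, it suffices to estimate $Kz(K_p,(1+\theta)\ee)$. Let $J$ be the least index with $n_J=0$, so that $\tau_\zeta(K)\le2^J\ee$. If $J=0$, we are done by Theorem \ref{threshold}(ii). Assume $J\ge1$ and set
$$w_j=2^{(j+1)q},\qquad a=4W/\theta,\qquad b=a+W,\qquad\delta=\theta/4.$$
Then $1\le w_j\le W<a$ for $j<J$, and $b/\delta\le20W/\theta^2$. Suppose $K\subset RB$, and choose $\ee'$ and $\eta>0$ with
$$(1+\theta)^{1/q}\ee<\ee'<\ee'+2R\eta\le(1+\theta)\ee.$$
Let $H$ be a discrete lattice of scalars such that every scalar $\lambda$ is within $\eta$ of some $\lambda'\in H$ with $|\lambda'|\le|\lambda|$. The functions $\nu_j(x)=\max\{i:x\in K_j^i\}$ are upper semicontinuous on $K$. We apply Lemma \ref{potential} with
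$$P=H\times K,\qquad v(\lambda,x)=\lambda x,\qquad\psi(\lambda,x)=|\lambda|^q\Bigl(a+\sum_{j<J}w_j(n_j-\nu_j(x))\Bigr).$$
Since $a|\lambda|^q\le\psi(\lambda,x)\le b|\lambda|^q$, the growth condition holds, and the set $L$ of that lemma satisfies $K_p\subset L+R\eta B$. By Lemma \ref{product}, it remains to show that $\kappa_\zeta(Z_u)<\ee'$ for every simple $u$.

For $e\in X$, $\lambda\in H\setminus\{0\}$, and $j<J$, let
$$C_j(e,\lambda)=\{x\in K:\Delta_e(\lambda,x)\le|\lambda|^qw_j/2\}.$$
The function $G(x)=\Delta_e(\lambda,x)+|\lambda|^qw_j\nu_j(x)$ is lower semicontinuous, because the terms involving $\nu_j$ cancel. So the sets
$$\{x\in K_j^i:G(x)\le|\lambda|^qw_j(i+\tfrac12)\},\qquad0\le i\le n_j,$$
are compact. They cover $C_j(e,\lambda)$, and the $i$-th one misses $K_j^{i+1}$ because $\Delta_e\ge0$. By Theorem \ref{threshold}(i), $\tau_\zeta(C_j(e,\lambda))\le2^j\ee$. Since $0\in H$, we have $c(e)\le0$, and therefore $\Delta_e(\lambda,x)\ge a|\lambda|^q-R\|e\||\lambda|$. So for fixed $e$, the set $C_j(e,\lambda)$ is empty for all but finitely many $\lambda$.

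Fix a simple $u$. For $j<J$, let $C_j$ be the union of the sets $C_j(e,\lambda)$ over all values $e$ of $u$ and all $\lambda\in H\setminus\{0\}$. Let $C_J=K$, and let $D$ be the closure of $\bigcup_{j\le J}2^{-j}C_j$. By Theorem \ref{threshold},
$$\kappa_\zeta(D_p)=\tau_\zeta(D)\le\ee.$$

Let $f=(h,g)$ be as in the definition of $Z_u$. Then $\|h\|_q^q\le(b+\delta)/a\le1+\theta/2$. Let $j(t)$ be the least $j$ with $g(t)\in C_j$. If $j(t)\ge1$, then either $h(t)=0$ or $g(t)\notin C_{j(t)-1}(u(t),h(t))$. In both cases $|2^{j(t)}h(t)|^q\le2\Delta_{u(t)}(f(t))$. Hence
$$\int_0^1|2^{j(t)}h(t)|^q\,dt\le\|h\|_q^q+2\delta\le1+\theta.$$
Since $t\mapsto2^{-j(t)}g(t)$ is simple and $D$-valued, $hg\in(1+\theta)^{1/q}D_p$. Thus $\kappa_\zeta(Z_u)\le(1+\theta)^{1/q}\ee<\ee'$.
\end{proof}

\begin{corollary}\label{frag}
If $K$ is compact and $Rz(K,\ee)\le\omega^\xi$, then $\tau_{1+\xi}(K)\le\ee$.
\end{corollary}

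\begin{proof}
We induct on $\xi$. If $\xi=0$, then $K$ is covered by finitely many sets $U$ with $\tau_1(U)\le\ee$, and Theorem \ref{threshold}(i) applies. The limit case holds because $Rz(K,\ee)$ is not a limit ordinal.

Assume the result for $\xi$, and suppose $K\ne\varnothing$ and $Rz(K,\ee)\le\omega^{\xi+1}$. When $2^j\ee<\diam K$, let $K_j^i=r_\ee^{\omega^\xi i}(K)$. For all other $j$, let $n_j=0$. By \eqref{layer} and the inductive hypothesis, Proposition \ref{scales} applies with $\zeta=1+\xi$. It gives $Dz(\cco K,(1+\theta)\ee)<\omega^{1+\xi+1}$ for every $0<\theta\le1$.
\end{proof}

\section{Examples on well-founded $B$-trees}

Fix $N\in\nn$ and an ordinal $\gamma=\omega^\xi M$, where $M\in\nn$. Consider triples $(i,\alpha,l)$ with $1\le i\le N$, $\alpha<\gamma$, and $l\in\nn$. Let $T$ consist of the non-empty, finite sequences of such triples in which, from each term to the next, either $i$ strictly increases, or $i$ is unchanged and $\alpha$ strictly decreases. We order $T$ by extension, written $\preceq$. There are no infinite chains in $T$. As in \cite{C1}, a \emph{$B$-tree} is a set of non-empty sequences which is closed under non-empty initial segments.

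Let $(i_t,\alpha_t,l_t)$ be the last term of $t\in T$, and let $E_t=\ell_\infty^{l_t}$. In the dual space $(\bigoplus_{t}E_t)_{\ell_\infty}$, define
$$K=\Bigl\{x:\sum_{t\in\mathcal A}i_t\|x_t\|\le1\text{ for every finite antichain }\mathcal A\subset T\Bigr\}.$$
This set is compact, absolutely convex, and contained in the unit ball.

\begin{proposition}\label{example}
We have $Sz(K,2/N)\le\gamma N$, and for every $\ee>0$,
$$Dz(K,\ee)>\omega\gamma\sum_{i=1}^N\Bigl\lfloor\frac1{2i\ee}\Bigr\rfloor.$$
\end{proposition}

\begin{proof}
For a finite $B$-tree $S\subset T$, let $MAX(S)$ be its set of maximal members and let $w(S)=\sum_{t\in MAX(S)}i_t$. If $w(S)<N$, let
$$\varrho(S)=\gamma(N-1-w(S))\oplus\bigoplus_{t\in MAX(S)}\alpha_t.$$
Suppose $S$ is enlarged to a $B$-tree with one more member $t$. If the predecessor $s$ of $t$ lies in $MAX(S)$ and $i_s=i_t$, then $w$ is unchanged and the summand $\alpha_s$ is replaced by $\alpha_t<\alpha_s$. In all other cases $w$ increases, and the only new summand is $\alpha_t<\gamma$. Since $\gamma n$ is the natural sum of $n$ copies of $\gamma$, $\varrho$ is strictly decreasing with respect to inclusion. In particular, $\varrho\le\varrho(\varnothing)=\gamma(N-1)$.

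For $x\in K$, the set $\{t:\|x_t\|>1/N\}$ contains no infinite chain or antichain, so it is finite by Ramsey's theorem. Let $S(x)$ be the $B$-tree it generates. Then $w(S(x))<N$.

Suppose $L\subset K$ is compact and $x\in s_{2/N}(L)$. Consider the neighborhood
\begin{equation}\label{nbd}
V=\Bigl\{y:\sum_{t\in F}\|y_t-x_t\|<\eta\Bigr\}
\end{equation}
with $F=S(x)$. For small $\eta$, every $y\in V\cap L$ satisfies $S(y)\supset S(x)$. Since $\diam(V\cap L)>2/N$, some $y\in V\cap L$ has $\|y_t\|>1/N$ for some $t\notin F$. For this $y$, $\varrho(S(y))<\varrho(S(x))$. By induction, $\varrho(S(x))\ge\beta$ for all $x\in s_{2/N}^\beta(K)$. This proves the first estimate.

For the second estimate, set $i_\varnothing=0$. For $t\in T\cup\{\varnothing\}$, let $Q_t\subset K$ consist of those $x$ supported on the initial segments of $t$ which satisfy $\|x_s\|\le1/i_s$ for all $s$. Let $Q^i=\cco\bigcup\{Q_t:i_t\le i\}$ and $n_i=\lfloor1/(2i\ee)\rfloor$. It suffices to prove that
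\begin{equation}\label{descent}
Q^{i-1}\subset d_\ee^{\omega\gamma n_i}(Q^i),\qquad1\le i\le N.
\end{equation}

Fix $i$, and fix $t$ with $i_t<i$. Let $T_0$ consist of $t$ and its extensions in $T$ by triples whose first coordinate is $i$. For $t'\in T_0$, let $P_{t'}$ be the set of vectors of norm at most $2\ee$ supported on $\{s:t\prec s\preceq t'\}$. Let $G=\cco\bigcup_{t'\in T_0}P_{t'}$. Put $o(t)=\gamma$, and $o(t')=\alpha_{t'}$ for $t'\ne t$.

We claim that $P_{t'}\subset d_\ee^{\omega\beta}(G)$ whenever $\beta\le o(t')$. We induct on $\beta$, and only the successor step needs proof. Suppose $\beta+1\le o(t')$ and $y\in P_{t'}$. For $l\in\nn$, let $t''$ be the extension of $t'$ by $(i,\beta,l)$. By the inductive hypothesis, $d_\ee^{\omega\beta}(G)$ contains $y+2\ee B_{E_{t''}}$. A slice which contains the midpoint of a segment also contains an endpoint. Applying this to the $l$ coordinates of $E_{t''}$ in turn gives $y\in d_\ee^{\omega\beta+l}(G)$. Since $l$ was arbitrary, the claim follows.

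In particular, $0\in d_\ee^{\omega\gamma}(G)$, and \eqref{sum} gives $0\in d_\ee^{\omega\gamma n_i}(n_iG)$. Since $Q_t+n_iG\subset Q^i$, we obtain $Q_t\subset d_\ee^{\omega\gamma n_i}(Q^i)$. The last set is closed and convex, so \eqref{descent} follows.
\end{proof}

\begin{proposition}\label{ball}
For every $N\in\nn$, there is a Banach space $X$ such that $Sz(B_{X^*},8/N)\le7N^2$ and, for every $\ee>0$,
$$Dz(B_{X^*},\ee)>\omega N\sum_{i=1}^N\Bigl\lfloor\frac1{4i\ee}\Bigr\rfloor.$$
\end{proposition}

\begin{proof}
Take $\gamma=N$. The members of $T$ with a given value of $(i_t,\alpha_t)$ form an antichain, so $\|x\|_1=\sum_t\|x_t\|\le N^2$ on $K$. We may therefore regard $K$ as a compact subset of $(\bigoplus_tE_t)_{\ell_1}$, the dual of $(\bigoplus_tE_t^*)_{c_0}$. Let $B'$ be the unit ball of the dual norm
$$\|x\|'=\max\{\|x\|_\infty,\|x\|_1/N\}.$$
Let $X$ be the $c_0$-sum, renormed so that $B_{X^*}=K+B'$. The norm of $X^*$ lies between $\frac12\|\cdot\|_\infty$ and $\|\cdot\|'$. The proof of the lower estimate in Proposition \ref{example} is unaffected by the change of predual, and it gives the stated bound on $Dz$.

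For the upper estimate, we compute diameters in $\|\cdot\|'$. Let $L$ be a compact subset of $K$ or of $B'$, and let $x\in s_{2/N}(L)$. In \eqref{nbd}, take $\eta<1/(8N)$ and a finite set $F$ with $\sum_{t\notin F}\|x_t\|<\eta$. If $L\subset K$, we also arrange that $F\supset S(x)$ and that $S(y)\supset S(x)$ for all $y\in V\cap L$. Since $\diam(V\cap L)>2/N$, some $y\in V\cap L$ satisfies
$$\sup_{t\notin F}\|y_t\|>1/N\qquad\text{or}\qquad\sum_{t\notin F}\|y_t\|>1-\eta.$$
In the first case, $\|y\|_1\ge\|x\|_1+1/(2N)$, and also $\varrho(S(y))\le\varrho(S(x))-1$ if $L\subset K$. In the second case, $\|y\|_1\ge\|x\|_1+1/2$.

By induction on $j$, we have $N-\|x\|_1\ge j/(2N)$ on $s^j_{2/N}(B')$, and $\varrho(S(x))+N^2-\|x\|_1\ge j/2$ on $s_{2/N}^j(K)$. Thus $Sz(B',2/N)\le2N^2+1$ and $Sz(K,2/N)\le4N^2+1$. By Lemma \ref{product},
$$Sz(K+B',8/N)\le Kz(K+B',4/N)\le6N^2+1.$$
Passing to the smaller norm of $X^*$ does not increase the index.
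\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem 1]
(i) By Corollary \ref{same}, $Dz(K)\le Sz(K_p)=Dz(K_p)$. If $Dz(K)\ne\infty$, then $Dz(K)=\omega^\xi$ for some $\xi\ge1$. Theorem \ref{threshold} gives $\kappa_\xi(K_p)=\tau_\xi(K)=0$, so $Sz(K_p)\le\omega^\xi$ by Corollary \ref{same}. For a non-zero operator $A$, take $K=A^*B_{Y^*}$. For $A=0$, all the indices equal $1$.

(ii) By Corollary \ref{same}, only the last inequality needs proof. We may assume $\gamma=Dz(K,\ee)\ne\infty$. Then $\gamma\omega=\omega^\xi$ for some $\xi\ge1$, and $\kappa_\xi(K_p)=\tau_\xi(K)\le\ee$. So $Kz(K_p,\ee')\le\gamma\omega$. The inequality is strict because $\gamma\omega$ is a limit ordinal.

(iii) Fix $a>\max\{q,\mathbf d_\zeta(K)\}$. Given $\ee>0$, let $K_j^i=d_{2^j\ee}^{\omega^\zeta i}(K)$, and let $n_j$ be the largest $i$ for which this set is non-empty. Then $n_j\le C(2^j\ee)^{-a}$ for a constant $C$ independent of $j$ and $\ee$. A compact subset of $K_j^i\setminus K_j^{i+1}$ is covered by finitely many compact, convex subsets of $K_j^i\setminus K_j^{i+1}$. So \eqref{layer} and Theorem \ref{threshold}(i) show that Proposition \ref{scales} applies. Since $a>q$, we have $W=O(\ee^{-a})$, and therefore $\mathbf p_\zeta(K_p)\le a$.

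Conversely, $\mathbf p_\zeta(K_p)\ge\mathbf d_\zeta(K)$ by (ii). By Lemmas \ref{mid} and \ref{lower}, there exists $\ee_0>0$ with $Sz(K[1],\ee_0)>\omega^\zeta$. Partition $[0,1]$ into intervals $I_1,\dots,I_n$ of equal length. Since $\sum_jK[1_{I_j}]\subset K_p$, (d) and \eqref{sum} give $Sz(K_p,\ee_0n^{-1/q})>\omega^\zeta n$. Thus $\mathbf p_\zeta(K_p)\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(i) The first statement is Corollary \ref{frag}. For the converse, let $L$ be compact and convex, and let $x\in L\setminus d_\ee^n(L)$ for some $n\in\nn$. Choose a closed, convex neighborhood $V$ of $x$ which misses $d_\ee^n(L)$. Then $Dz(V\cap L,\ee)\le n$, so $x\notin r_\ee(L)$. Thus $r_\ee(L)\subset d_\ee^\omega(L)$. By induction, $r_\ee^\alpha(K)\subset d_\ee^{\omega\alpha}(\cco K)$ for all $\alpha$, and we take $\alpha=\omega^\xi$.

(ii) By (i), for every $\xi$, $Rz(K)\le\omega^\xi$ if and only if $Dz(K)\le\omega^{1+\xi}$. Each of the two indices is either $\infty$ or a power of $\omega$, and $Dz(K)\ge\omega$. Hence $Dz(K)=\omega Rz(K)$. Suppose $Sz(K)=\omega^n$ with $n$ finite. If $Rz(K)=\omega^n$, then $Dz(K)=\omega^{n+1}$. If $Rz(K)<\omega^n$, then $Sz(K)\le Dz(K)\le\omega^n$.
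\end{proof}

\begin{proof}[Proof of Theorem 3]
(i) We may assume $K\ne\varnothing$. Let $K_j^i=s_{2^j\ee}^{\omega^\xi i}(K)$, and let $n_j$ be the largest $i$ for which this set is non-empty. By \eqref{layer} and Corollary \ref{frag}, Proposition \ref{scales} applies with $\zeta=1+\xi$ and any $p$. By \eqref{sum}, $2^jn_j\le n-1$. In particular, at most $\lceil\log_2n\rceil$ of the $n_j$ are non-zero. For $q$ sufficiently close to $1$, we therefore have $W\le2n\lceil\log_2n\rceil$, and the estimate follows.

(ii) For fixed $C\ge1$ and all large $N$,
$$\sum_{i=1}^N\Bigl\lfloor\frac N{Ci}\Bigr\rfloor\ge\frac{N\log N}{C}-N\ge\frac{N\log N}{2C}.$$
For the first statement, apply Proposition \ref{example} with $\gamma=\omega^\xi$ and $N=n$, and take $\ee=2/N$. For the second, apply Proposition \ref{ball} with $N=\lfloor\sqrt{n/7}\rfloor$, and take $\ee=8/N$.
\end{proof}

\begin{rem}\label{trees}\upshape
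We justify the description of $Rz$ by trees, which was not used above. In an $\ee$-separated dyadic tree, each non-terminal node is the midpoint of two successors which are at least $\ee$ apart. For compact, convex $K$, let $t(K)$ be the infimum of those $\ee$ for which such trees in $K$ have bounded height. It suffices to show that $t(K)=\tau_1(K)$.

If $\ee'>\ee$, the root of an $\ee'$-separated tree of height $n$ lies in $m_\ee^n(K)$. So $t(K)\le\tau_1(K)$ by Lemma \ref{mid}. Conversely, let $\ee>t(K)$. By \cite[Theorem 1.5]{GR}, there exist $\delta>0$ and a bounded, convex function $\phi$ on $K$ such that $\phi(\frac{y+z}2)\le\frac{\phi(y)+\phi(z)}2-\delta$ whenever $\|y-z\|\ge\ee$. Omit the closure from the definition of $m_\ee$. Each application of the resulting derivation lowers the supremum of $\phi$ by at least $\delta$, so some finite iterate is empty. Since the norm is lower semicontinuous, the $n$-th iterate is dense in $m_\ee^n(K)$. Thus $Mz(K,\ee)<\omega$, and $\tau_1(K)\le\ee$.
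\end{rem}

The hypothesis $\zeta\ge1$ in Theorem 1(iii) cannot be dropped. Indeed, $K=[-1,1]$ has $\mathbf d_0(K)=1$, while $\mathbf p_0(K_p)\ge2$ for all $p$ because $L_p$ contains $\ell_2$. We leave two questions open.

\begin{question}
If $K$ is compact and convex and $Dz(K)=\omega$, is $\mathbf p_0(K_p)=\max\{2,q,\mathbf d_0(K)\}$?
\end{question}

\begin{question}
Can the sets in Theorem 3(ii) be taken to be dual unit balls when $\xi>0$?
\end{question}

\end{document}
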